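\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}_{\chi}}

\begin{document}

\title[The height of K-semistable toric Fano varieties]{The sharp bound on the height of K-semistable toric Fano varieties, by symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G40 (primary), 14M25, 14J45, 52A40 (secondary)}

\begin{abstract}
We give a short proof that projective space, with the Fubini--Study metric, has the largest volume-normalized height among the canonical integral models of K-semistable toric Fano varieties. This was shown by Andreasson and Berman under conditions on the dimension and the singularities, which Li and Miao later removed. Our proof treats all dimensions and all singularities at once. P\'olya's bound on the area of a lemniscate replaces the existence theory for K\"ahler--Einstein metrics, and the ``gap hypothesis'' for the degree is read off from a shortest positive relation among the rays of the fan.
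\end{abstract}

\maketitle

\section{Introduction}

\subsection{The height of K-semistable toric Fano varieties}

Let $\mathcal X$ be an arithmetic Fano variety of relative dimension $n$ over $\Z$, with complexification $X$. A continuous metric on $-K_X$ determines a measure on $X$, and is called \emph{volume-normalized} when this measure has mass one. If its curvature current is positive, the metric also determines a height $(\overline{-\mathcal K_{\mathcal X}})^{n+1}$. By analogy with Fujita's bound on the degree \cite{Fu}, Andreasson and Berman conjectured that, for $X$ K-semistable, the height of a volume-normalized metric is largest on $\PP^n_\Z$ \cite[Conj.~1.1]{AB}. The subject of this paper is the toric case.

\begin{thm}\label{thm:main}
Let $X$ be a K-semistable toric Fano variety of dimension $n$, possibly singular, and let $\mathcal X$ be its canonical model over $\Z$. Every volume-normalized continuous metric on $-K_X$ with positive curvature current satisfies
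\[
(\overline{-\mathcal K_{\mathcal X}})^{n+1}\le(\overline{-\mathcal K_{\PP^n_\Z}})^{n+1},
\]
where $-K_{\PP^n}$ carries the volume-normalized Fubini--Study metric. Equality holds exactly when $\mathcal X=\PP^n_\Z$ and the metric is the pull-back of the latter metric by an automorphism.
\end{thm}

The main theorem of Andreasson and Berman \cite[Thm~1.2]{AB} is this statement under an extra assumption: either $n\le6$ and $X$ is $\Q$-factorial, or $X$ is non-Gorenstein or has an abelian quotient singularity. The extension to all $X$ is due to Li and Miao \cite[Section~3]{LM}. What is new here is the proof.

Write $\vol(X):=(-K_X)^n/n!$. As in \cite{AB}, the theorem will be deduced from two estimates: the universal bound
\begin{equation}\label{eq:univ}
\frac{2}{(n+1)!}(\overline{-\mathcal K_{\mathcal X}})^{n+1}\le\vol(X)\log\frac{(2\pi^2)^n}{\vol(X)}
\end{equation}
and the ``gap hypothesis''
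\begin{equation}\label{eq:gap}
X\not\cong\PP^n\implies\vol(X)\le\vol(\PP^{n-1}\times\PP^1).
\end{equation}
We prove both directly, quoting only two classical inequalities in Euclidean space, those of P\'olya and Santal\'o. K\"ahler geometry is used only on $\PP^n$ itself, and there it is needed only for the case of equality (Remark~\ref{rem:Pn}).

\subsection{Comparison with previous proofs}

\subsubsection{The universal bound}
In \cite{AB} the bound \eqref{eq:univ} is first reduced to torus-invariant metrics. The reduction uses that $X$ carries a possibly singular K\"ahler--Einstein metric \cite{WZ,BB1} and that such a metric minimizes the Ding functional \cite{BBEGZ}. The height of an invariant metric is then computed by the formula of \cite{BPS}. The extension in \cite{LM} relies on this part of \cite{AB}.

We use none of these results. We rearrange the volume form radially, one complex variable at a time. P\'olya's inequality then bounds the leading coefficient of every section of norm at most one, and Fubini's theorem turns this into a bound on the height. The final step, which combines the inequalities of Santal\'o and Jensen, is taken from \cite{AB}.

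Measuring unit balls by leading coefficients is an idea of Zaharjuta \cite{Za}, developed by Witt Nystr\"om \cite{WN}. P\'olya's inequality on complex lines and Schwarz symmetrization have other uses in pluripotential theory; see \cite{BJZ} and \cite{BB2}, respectively.

\subsubsection{The gap hypothesis}
For smooth $X$ with $n\le6$, the bound \eqref{eq:gap} is checked in \cite{AB} against a computer classification. The proof in \cite{LM}, extended to log pairs in \cite[Section~7]{LMZ}, has two separate halves. A smooth $X$ contains a projective space with trivial normal bundle \cite{CFH}, and the valuative criterion for K-semistability is applied to its blow-up. For singular $X$, Liu's comparison of local and global volumes \cite{Liu} is combined with the toric case of the ordinary double point conjecture, proved by Moraga and S\"u\ss{} \cite{MS}.

Our argument does not ask whether $X$ is smooth. It was observed in \cite{AB}, building on \cite{BB3}, that $n$ facet normals at a vertex of the moment polytope with determinant at least $2$ force $\vol(X)\le\frac12\vol(\PP^n)$. The point is that \emph{the facets need not meet}. So we may assume that every basis of $\R^n$ made of facet normals is a basis of $\Z^n$, and then a shortest positive relation among the normals must be of the form $l_0+\dots+l_p=0$. For smooth $X$ such relations go back to Batyrev \cite{Ba}. The one-line volume estimate that we draw from the relation is a polytope counterpart of \cite[Thm~1.4]{LM}.

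\subsection{Organization}
Section~\ref{sec:setup} fixes the notation and states the results that we quote. Section~\ref{sec:proof} proves \eqref{eq:univ}, then \eqref{eq:gap}, and then Theorem~\ref{thm:main}.

\section{Heights and arithmetic volumes of toric Fano varieties}\label{sec:setup}

\subsection{The toric setup}
We refer to \cite{CLS,BPS} for toric varieties and their canonical models. Let $\mathcal R\subset\Z^n$ be the set of primitive generators of the rays of the fan of $X$. The moment polytope of $-K_X$ is
\[
P=\{y\in\R^n:\ \langle l,y\rangle\ge-1\ \text{ for all } l\in\mathcal R\},\qquad V:=\Vol(P)=\vol(X).
\]
The Donaldson--Futaki invariant of the product test configuration generated by $\xi\in\Z^n$ is a fixed non-zero multiple of $\int_P\langle\xi,y\rangle\,dy$ (see \cite{BB1}). Testing with $\pm\xi$ shows that, if $X$ is K-semistable, then
\begin{equation}\label{eq:bary}
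\int_Py\,dy=0.
\end{equation}
This is our only use of K-semistability.

On the torus $T=(\C^*)^n\subset X$ the bundle $-K_X$ is trivialized by $\sigma=z_1\partial_{z_1}\wedge\dots\wedge z_n\partial_{z_n}$. We identify a continuous metric on $-K_X$ with the function $\phi=-\log\|\sigma\|^2$ on $T$; no invariance is assumed. The metric is volume-normalized when
\[
\int_Te^{-\phi}d\nu=1,\qquad d\nu:=\frac{d\lambda(z)}{|z_1\cdots z_n|^2},
\]
where $d\lambda$ is Lebesgue measure on $\C^n$. Throughout, $k$ is a sufficiently divisible positive integer. The sections $z^m\sigma^k$, for $m\in kP\cap\Z^n$, form a $\Z$-basis of $H^0(\mathcal X,-k\mathcal K_{\mathcal X})$.

\subsection{The height and the $\chi$-arithmetic volume}
Let
\[
B_k:=\Big\{(c_m)\in\C^{kP\cap\Z^n}:\ \Big|\sum_mc_mz^m\Big|^2e^{-k\phi}\le1\ \text{ on }T\Big\}
\]
be the unit ball of the sup-norm, written in this basis. The $\chi$-arithmetic volume is defined by
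\begin{equation}\label{eq:defvol}
2\hvol(\phi):=\lim_{k\to\infty}k^{-(n+1)}\log\Vol(B_k).
\end{equation}
When $\phi$ has positive curvature current,
\begin{equation}\label{eq:HS}
(\overline{-\mathcal K_{\mathcal X}})^{n+1}=(n+1)!\,\hvol(\phi).
\end{equation}
This is the arithmetic Hilbert--Samuel formula \cite{Zh}. As in \cite{AB}, it may serve as the definition of the height.

\begin{rem}
Usually $\hvol$ is defined by the real points $B_k^\R$ of $B_k$, without the factor $2$. We always have $B_k^\R+iB_k^\R\subset2B_k$, and $B_k\subset B_k^\R+iB_k^\R$ when $\phi$ is invariant under complex conjugation. So the two definitions agree for such $\phi$, and upper bounds for \eqref{eq:defvol} apply to the real version for all $\phi$. For general $\phi$, formula \eqref{eq:defvol} amounts to passing to $\Z[i]$ and dividing by the degree.
\end{rem}

\subsection{Projective space}\label{subsec:Pn}
Put
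\[
v_n:=\vol(\PP^n)=\frac{(n+1)^n}{n!},\qquad H_n:=\sum_{j=1}^n\frac1j,\qquad R_n:=(n+1)H_n-n+\log\frac{\pi^n}{n!},
\]
with $v_0=1$. The ratios $v_n/v_{n-1}=(1+1/n)^n$ increase to $e$, and $\vol(\PP^{n-1}\times\PP^1)=2v_{n-1}$. By the computation of Gillet and Soul\'e \cite[\S5.4]{GS}, the volume-normalized Fubini--Study metric $\phi_0$ on $-K_{\PP^n}$ satisfies
\begin{equation}\label{eq:FS}
2\hvol(\phi_0)=v_nR_n.
\end{equation}

For $X=\PP^n$, Theorem~\ref{thm:main} is the classical sharp Moser--Trudinger inequality. Indeed, if $\phi$ is continuous with positive curvature current, then the heights of $\phi$ and $\phi_0$ differ by
\[
\frac12\sum_{j=0}^n\int_{\PP^n}(\phi-\phi_0)(dd^c\phi)^j\wedge(dd^c\phi_0)^{n-j}.
\]
For volume-normalized $\phi$ this number is at most $0$, and it vanishes exactly when $\phi$ is the pull-back of $\phi_0$ by an automorphism. These are theorems of Ding--Tian \cite{DT} and Bando--Mabuchi \cite{BM}; see \cite[Thm~D]{BBGZ} and \cite{Be} for metrics that are only continuous.

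\subsection{Two classical inequalities}
\emph{P\'olya's inequality} (\cite{Po}; see also \cite[Thm~1]{Cr}) says that a monic polynomial $q$ of degree $d\ge1$ in one variable satisfies
\begin{equation}\label{eq:polya}
\area\{w\in\C:\ |q(w)|^2\le s\}\le\pi s^{1/d},\qquad s>0.
\end{equation}
The \emph{functional Santal\'o inequality} (\cite{AKM}; we use the form \cite[Thm~2]{Le}, which has a short direct proof) concerns Borel functions $g,h\ge0$ on $\R^n$ with $g(x)h(y)\le e^{-\langle x,y\rangle}$ for all $x,y$. It says that, if $g$ has its barycenter at $0$, then
\begin{equation}\label{eq:santalo}
\int g\,dx\int h\,dy\le(2\pi)^n.
\end{equation}

\section{The sharp height inequality}\label{sec:proof}

\subsection{The universal bound}
We begin with a symmetrization that allows a polynomial to be replaced by its leading term. We use the convention $0\cdot\infty=0$.

\begin{lem}\label{lem:sym}
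For every Borel function $f:\C^n\to[0,\infty]$ there is a Borel function $f^\sharp:\C^n\to[0,\infty]$, depending only on $|w_1|,\dots,|w_n|$ and having the same integral as $f$, with the following property. If $k>0$ and $q$ is a polynomial with lexicographically leading term $cw^\alpha$, then
\[
|q|^2f^k\le1\ \text{ on }\C^n\implies|cw^\alpha|^2(f^\sharp)^k\le1\ \text{ on }\C^n.
\]
\end{lem}

\begin{proof}
For $n=1$ let $f^\sharp$ be the radially decreasing rearrangement of $f$. Thus $\{f^\sharp>t\}$ is the open disc centered at $0$, possibly empty or all of $\C$, with the same area as $\{f>t\}$. The integral is unchanged. Let $q=cw^d+(\text{lower terms})$ satisfy $|q|^2f^k\le1$. We allow $c=0$, in which case the conclusion is trivial. If $c\ne0$ and $0<t<f^\sharp(w)$, then
\[
\pi|w|^2<\area\{f>t\}\le\area\{|q|^2\le t^{-k}\}.
\]
For $d\ge1$ the right hand side is at most $\pi(|c|^{-2}t^{-k})^{1/d}$ by \eqref{eq:polya}, so $|cw^d|^2t^k\le1$. For $d=0$ the same conclusion holds because the last set is non-empty. Now let $t$ increase to $f^\sharp(w)$.

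For general $n$, rearrange in $w_1$ with the other variables fixed, then in $w_2$, and so on. By Fubini's theorem each step gives a Borel function with the same integral. By the case $n=1$, the inequality survives the $j$th step if we keep only those terms of the current polynomial that have top degree in $w_j$. After $n$ steps only $cw^\alpha$ is left.
\end{proof}

\begin{lem}\label{lem:legendre}
Let $X$ be a toric Fano variety and $\phi$ a volume-normalized continuous metric on $-K_X$. There is a Borel function $g\ge0$ on $\R^n$ with $\int g\,dx=\pi^{-n}$ such that the convex function
\[
u(y):=\sup_{x\in\R^n}\big(\langle x,y\rangle+\log g(x)\big)
\]
is bounded on $P$ and
\[
2\hvol(\phi)\le-\int_Pu\,dy.
\]
\end{lem}

\begin{proof}
\emph{Step 1: sections as polynomials.} Let $A$ be a matrix whose rows are $n$ linearly independent elements of $\mathcal R$, and put $\delta=|\det A|$. Define $\rho:T\to T$ by $\rho(w)^m=w^{Am}$ for $m\in\Z^n$. This is a covering of degree $\delta$ with $\rho^*d\nu=\delta^2d\nu$. Hence the function
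\[
f(w):=e^{-\phi(\rho(w))}/|w_1\cdots w_n|^2,
\]
extended by zero to $\C^n$, satisfies $\int f\,d\lambda=1/\delta$. Given $(c_m)\in B_k$, set
\[
q(w):=(w_1\cdots w_n)^k\sum_mc_mw^{Am}.
\]
This is a polynomial, since the entries of $Am$ are at least $-k$ for $m\in kP$. By the definition of $B_k$ we have $|q|^2f^k\le1$.

\emph{Step 2: leading coefficients.} Take $f^\sharp$ from Lemma~\ref{lem:sym} and define $g$ by
\[
g(x):=|w_1\cdots w_n|^2f^\sharp(w),\qquad x=A^t(\log|w_1|^2,\dots,\log|w_n|^2).
\]
The map $w\mapsto x$ pushes $d\nu$ forward to $\pi^n\delta^{-1}dx$, so $\int g\,dx=\pi^{-n}$. Order the points $m$ by the lexicographic order of the vectors $Am$. Suppose that an element of $B_k$ has $c_{m'}=0$ for all $m'>m$. Since $|w^{Am}|^2=e^{\langle m,x\rangle}$, Lemma~\ref{lem:sym} gives $|c_m|^2e^{\langle m,x\rangle}g(x)^k\le1$ for all $x$, that is,
\begin{equation}\label{eq:lead}
|c_m|^2\le e^{-ku(m/k)}.
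\end{equation}
Applied to a small multiple of a single monomial, this shows that $u<\infty$ at the vertices of $P$. So $g$ is finite and, by convexity, $u$ is bounded above on $P$. Since $g\not\equiv0$, the function $u$ also lies above an affine function.

\emph{Step 3: the volume of $B_k$.} If two elements of $B_k$ have the same coordinates $c_{m'}$ for all $m'>m$, then \eqref{eq:lead} applies to half their difference. Thus, once the higher coordinates are fixed, $c_m$ is confined to a disc of area $4\pi e^{-ku(m/k)}$. Integrating out the coordinates, lowest first, gives
\[
\log\Vol(B_k)\le\sum_{m\in kP\cap\Z^n}\big(\log4\pi-ku(m/k)\big).
\]
The sum has $O(k^n)$ terms, and the bounded convex function $u$ is Riemann integrable on $P$. Divide by $k^{n+1}$ and let $k\to\infty$.
\end{proof}

\begin{prop}\label{prop:univ}
If \eqref{eq:bary} holds, then every volume-normalized continuous metric $\phi$ on $-K_X$ satisfies
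\[
2\hvol(\phi)\le V\log\frac{(2\pi^2)^n}{V}.
\]
\end{prop}

\begin{proof}
Take $g$ and $u$ from Lemma~\ref{lem:legendre}. Since $u$ is bounded near $0$, the function $g$ decays exponentially, so it has a barycenter. Translating $g$ changes $u$ by a linear function, which by \eqref{eq:bary} does not change $\int_Pu\,dy$. We may therefore assume that the barycenter of $g$ is $0$. Then \eqref{eq:santalo}, with $h=e^{-u}$ on $P$ and $h=0$ elsewhere, gives $\int_Pe^{-u}dy\le(2\pi^2)^n$. By Jensen's inequality,
\[
-\frac1V\int_Pu\,dy\le\log\Big(\frac1V\int_Pe^{-u}dy\Big)\le\log\frac{(2\pi^2)^n}{V}.\qedhere
\]
\end{proof}

\subsection{The gap hypothesis}

\begin{lem}\label{lem:orthant}
Assume \eqref{eq:bary}. Let $l_1,\dots,l_n\in\mathcal R$ be linearly independent and let $0\le p<n$. If $p\ge1$, assume that $-(l_1+\dots+l_p)\in\mathcal R$. Then
\[
|\det(l_1,\dots,l_n)|\,V\le v_pv_{n-p}.
\]
\end{lem}

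\begin{proof}
The left hand side is the volume of the image $P'$ of $P$ in the coordinates $t_i=1+\langle l_i,y\rangle$. The barycenter of $P'$ is $(1,\dots,1)$. Moreover $P'\subset S\times[0,\infty)^r$, where $r=n-p$ and $S$ is the simplex $\{t\in[0,\infty)^p:\ t_1+\dots+t_p\le p+1\}$, of volume $v_p$. Hence
\[
\Vol(P')=\int_{P'}\Big(r+1-\sum_{i>p}t_i\Big)dt\le\int_{S\times[0,\infty)^r}\Big(r+1-\sum_{i>p}t_i\Big)_+dt=v_p\,\frac{(r+1)^{r+1}}{(r+1)!}=v_pv_r.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:gap}
If \eqref{eq:bary} holds and $V>2v_{n-1}$, then the fan of $X$ is that of $\PP^n$.
\end{prop}

\begin{proof}
Since $v_n<4v_{n-1}$, we have $V>v_n/2$. By Lemma~\ref{lem:orthant} with $p=0$, any $n$ linearly independent elements of $\mathcal R$ therefore form a basis of $\Z^n$.

Call $a_0l_0+\dots+a_pl_p=0$ a \emph{positive relation} if the $l_i\in\mathcal R$ are distinct and all $a_i>0$. Such relations exist because the fan is complete, and they have $p\ge1$. We claim that in a positive relation with the least possible number of terms all coefficients are equal.

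To see this, normalize so that $a_0=1$ is the largest coefficient. The vectors $l_1,\dots,l_p$ are linearly independent, since otherwise subtracting a suitable linear relation among them would leave a shorter positive relation. Complete them to a basis $l_1,\dots,l_n$ of $\R^n$ by elements of $\mathcal R$. This is a basis of $\Z^n$, so the coordinates $a_1,\dots,a_p\in(0,1]$ of $-l_0$ are integers. They are thus equal to $1$, as claimed.

Fix a shortest relation $l_0+\dots+l_p=0$. If $p<n$, then Lemma~\ref{lem:orthant} and the log-convexity of the sequence $(v_j)$ give
\[
V\le v_pv_{n-p}\le v_1v_{n-1}=2v_{n-1},
\]
contrary to the assumption. So $p=n$.

Suppose that $\mathcal R$ has an element $l$ other than $l_0,\dots,l_n$, and write $-l=\sum_{i=0}^nb_il_i$. Adding a constant to all the $b_i$, we arrange that their minimum is $0$, say $b_j=0$. Then $l+\sum_{i\ne j}b_il_i=0$ gives a positive relation with at most $n+1$ terms. It is therefore a shortest one, with exactly $n+1$ terms, and the claim yields $l=-\sum_{i\ne j}l_i=l_j$, a contradiction. Hence $\mathcal R$ consists of a basis of $\Z^n$ and minus its sum, and $P$ is the polytope of $\PP^n$.
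\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
If the fan of $X$ is that of $\PP^n$, then $\mathcal X=\PP^n_\Z$ and Section~\ref{subsec:Pn} applies. Otherwise $n\ge2$, and $V\le2v_{n-1}$ by Proposition~\ref{prop:gap}. By \eqref{eq:HS} and \eqref{eq:FS} we must show that $2\hvol(\phi)<v_nR_n$. What remains is a condensed form of the numerical comparison in \cite{AB}. Put
\[
\theta_n:=\frac{2v_{n-1}}{v_n}=\frac{2}{(1+1/n)^n},\qquad L_n:=\log\frac{(2\pi^2)^n}{2v_{n-1}}.
\]
The sequence $\theta_n$ decreases to $2/e$, and
\[
L_{n+1}-L_n=\log(\pi^2\theta_n)>0,\qquad R_{n+1}-R_n=H_{n+1}-\log(n+1)+\log\pi>\gamma+\log\pi,
\]
where $\gamma$ is Euler's constant. In particular $L_n\ge L_1=\log\pi^2>1$, which means that $v\mapsto v\log((2\pi^2)^n/v)$ is increasing on $(0,2v_{n-1}]$. Proposition~\ref{prop:univ} thus gives
\[
2\hvol(\phi)\le2v_{n-1}L_n=v_n\theta_nL_n,
\]
and it suffices to show that $\theta_nL_n<R_n$. The first three cases are
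\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
n&\theta_nL_n&R_n\\\hline
2&\frac89\log\pi^4=4.07\ldots&\frac52+\log(\pi^2/2)=4.09\ldots\\
3&\frac{27}{32}\log(8\pi^6/9)=5.69\ldots&\frac{13}3+\log(\pi^3/6)=5.97\ldots\\
4&\frac{512}{625}\log(3\pi^8/4)=7.26\ldots&\frac{77}{12}+\log(\pi^4/24)=7.81\ldots
\end{array}
\]
For $n\ge4$ we have
\[
\theta_{n+1}L_{n+1}-\theta_nL_n\le\theta_n(L_{n+1}-L_n)\le\theta_4\log(\pi^2\theta_4)=1.712\ldots,
\]
while $R_{n+1}-R_n>\gamma+\log\pi=1.721\ldots$. The remaining cases follow by induction. \qed

\begin{rem}\label{rem:Pn}
On $\PP^n$ the inequality, without its equality case, also follows from Lemma~\ref{lem:legendre}, by the concavity argument of \cite{BB1}. In the coordinates $x_i=\log|z_i|^2$,
\[
\phi_0(x)=(n+1)\log\Big(1+\sum_ie^{x_i}\Big)-\sum_ix_i+\log\frac{\pi^n}{n!},\qquad\det\nabla^2\phi_0=v_n\pi^ne^{-\phi_0}.
\]
Let $u_0$ be the Legendre transform of $\phi_0$; direct integration gives $-\int_Pu_0\,dy=v_nR_n$. With $g$ and $u$ as in Lemma~\ref{lem:legendre}, set
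\[
\psi_t(x):=\sup_{y\in P}\big(\langle x,y\rangle-(1-t)u_0(y)-tu(y)\big),\qquad G(t):=\log\Big(\pi^n\int e^{-\psi_t}dx\Big).
\]
As $\psi_t(x)$ is convex in $(t,x)$, the function $G$ is concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave. We have $G(0)=0$, and $G(1)\ge0$ because $e^{-\psi_1}\ge g$. At $t=0$ the supremum is attained only at the interior point $\nabla\phi_0(x)$. Since $u-u_0$ is bounded, and continuous in the interior of $P$, dominated convergence gives
\[
0\le G'(0^+)=\pi^n\int(u-u_0)(\nabla\phi_0)\,e^{-\phi_0}dx=\frac1{v_n}\int_P(u-u_0)\,dy.
\]
Hence $2\hvol(\phi)\le-\int_Pu\,dy\le v_nR_n$.
\end{rem}

\end{document}
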